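\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\def\F{\mathbb{F}}
\def\G{\mathcal{G}}

\begin{document}

\title[The second partial geometry $pg(5,5,2)$]{A direct construction of the
second partial geometry $pg(5,5,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that there is a partial geometry $pg(5,5,2)$
other than that of van Lint and Schrijver. The defining axiom is
verified by solving linear and quadratic equations in one unknown
over $\F_3$.
\end{abstract}

\maketitle

\section{Introduction}

An incidence structure is a \emph{partial linear space} if no two
points lie on more than one common line. It is a \emph{partial
geometry} $pg(s,t,\alpha)$ if, in addition, each line has $s+1$
points, each point is on $t+1$ lines, and each point outside a
line~$\ell$ is collinear with precisely $\alpha$ points of~$\ell$.
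Its \emph{point graph}, in which distinct collinear points are
adjacent, is then strongly regular. Background can be found
in~\cite{BVM22}.

The first $pg(5,5,2)$ is due to van Lint and Schrijver~\cite{vLS81}
and was studied further in~\cite{CvL82}. A second one was found by
Kr\v{c}adinac~\cite{VK21} and, independently, by Crnkovi\'{c},
\v{S}vob and Tonchev~\cite{CST21}. Ihringer~\cite{FI22} obtained it
again by switching strongly regular graphs. All three discoveries
were made by computer, but~\cite{VK21} also gives a proof by hand.
There, $27$ lines of the first geometry are replaced, the difference
sets of the old and new lines are compared, and the new point graph
is shown to be strongly regular, with part of the counting left to
the reader. A lemma of Cohen~\cite{AMC81} then yields $\alpha=2$.

In this note we give a direct proof of the theorem
of~\cite{CST21,VK21}: \emph{there is a $pg(5,5,2)$ that is not
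isomorphic to the geometry of van Lint and Schrijver.} The whole
proof is in Section~\ref{sec2}. It does not go through strong
regularity, and it does not assume that the structure of van Lint and
Schrijver is a partial geometry. In Section~\ref{sec3} we identify
our geometry with that of~\cite{VK21} and count the $6$-cliques of
its point graph.

We take from~\cite{VK21} the partition of the points into three
parallel hyperplanes. The idea of telling the geometries apart by the
common neighbours of two collinear points also comes
from~\cite{VK21}, where it rests on an observation in~\cite{CvL82}.
What we add is a description of the lines by orthogonal bases
of~$\F_3^2$, from which $\alpha=2$ can be read off. Quadratic forms
are a familiar way to describe the first point
graph~\cite[\S10.29]{BVM22}, and our collinearity rules
\eqref{same} and~\eqref{next} are an instance of an adjacency rule
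used by Golubyatnikov~\cite{MG26} to construct strongly regular
graphs.

\section{Construction of the partial geometry}\label{sec2}

Both geometries have point set $V=\F_3^4$. Let $e_1,\ldots,e_5\in V$
be vectors with sum zero, any four of which form a basis, such as the
fifth roots of unity in $\F_{81}\cong V$. The lines of the geometry
$\G$ of van Lint and Schrijver are the translates of
$S=\{0,e_1,\ldots,e_5\}$; see~\cite{vLS81,VK21}.

To define the second geometry, write points as $(x,h,i)$ with
$x\in\F_3^2$ and $h,i\in\F_3$. The $27$ points with last coordinate
$i$ form the \emph{layer} $N_i$. Give $\F_3^2$ the usual dot product,
put $Q(x)=x\cdot x$, and let
\[
a_0=a_2=(1,0),\quad b_0=b_2=(0,1),\quad a_1=(1,1),\quad b_1=(1,-1).
\]
For every $i\in\F_3$,
\begin{itemize}
\item[(a)] $\{a_i,b_i\}$ is an orthogonal basis with
$Q(a_i)=Q(b_i)\neq 0$;
\item[(b)] $\{a_i,b_{i-1}\}$ is a basis.
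\end{itemize}
Let $\G'$ have as its lines the translates, by vectors of $N_0$, of
the three \emph{base lines}
\begin{equation}\label{base}
\ell_i=\{(ua_i,-Q(ua_i),i),\ (ub_i,Q(ub_i),i+1)\mid u\in\F_3\}.
\end{equation}

We first determine collinearity by Bose's method of
differences~\cite{RCB39}. The group $N_0$ acts regularly on each
layer. Hence the number of translates through distinct points
$P\in N_i$ and $R\in N_j$ is the number of pairs in $N_i\times N_j$
that lie on a base line and have difference $R-P$.

The layer $N_i$ meets only the base lines $\ell_i$ and $\ell_{i-1}$.
The triple $\ell_i\cap N_i$ consists of $(0,0,i)$ and
$(\pm a_i,-Q(a_i),i)$, so its differences are the six vectors
$(\pm a_i,h,0)$, $h\in\F_3$, once each. Likewise
$\ell_{i-1}\cap N_i$ gives the six vectors $(\pm b_{i-1},h,0)$, which
are different from these by~(b). Only $\ell_i$ meets both $N_i$ and
$N_{i+1}$. By~(a) and the theorem of Pythagoras, its nine differences
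$(wb_i-ua_i,\,Q(wb_i)+Q(ua_i),\,1)$ are the vectors $(y,Q(y),1)$,
$y\in\F_3^2$, once each. Thus $\G'$ is a partial linear space, with
$6$ points on each line and $3+3$ lines through each point, and
adjacency in its point graph is given by
\begin{align}
(x,h,i)\sim(y,k,i) &\iff y-x\in\{\pm a_i,\pm b_{i-1}\},\label{same}\\
(x,h,i)\sim(y,k,i+1) &\iff k-h=Q(y-x).\label{next}
\end{align}

Next we show that $\alpha=2$. After a translation, we may consider a
base line $\ell_i$ and a point $P\notin\ell_i$. Put $a=a_i$, $b=b_i$
and $\varepsilon=Q(a)=Q(b)$. Write $P=(ma+nb,\varepsilon h,j)$ with
$m,n,h\in\F_3$, and denote the points of $\ell_i$ by
\[
A_u=(ua,-\varepsilon u^2,i),\qquad B_u=(ub,\varepsilon u^2,i+1),
\qquad u\in\F_3.
\]
In the basis $\{a,b\}$ the form $Q$ is $\varepsilon$ times the sum of
two squares, so $\varepsilon$ cancels whenever we apply~\eqref{next}.

\smallskip
\emph{Case $j=i$.} By~\eqref{next},
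\[
P\sim B_u\iff u^2-h=m^2+(u-n)^2\iff 2nu=m^2+n^2+h.
\]
If $n\neq0$, this has one solution. Moreover, $(m-u)a+nb$ is never a
multiple of $a$, and by~(b) it is a multiple of $b_{i-1}$ for exactly
one~$u$. So $P$ is collinear with one $B_u$ and, by~\eqref{same},
with one $A_u$. If $n=0$, there is no solution because $P\neq A_m$,
and $P\sim A_u$ holds for the two values $u\neq m$.

\smallskip
\emph{Case $j=i+1$.} The two halves of the line exchange roles:
\[
P\sim A_u\iff h+u^2=(u-m)^2+n^2\iff 2mu=m^2+n^2-h.
\]
If $m\neq0$, this gives one $A_u$, and~\eqref{same} gives one $B_u$
because $\{a_{i+1},b\}$ is a basis. If $m=0$, there is no solution
because $P\neq B_n$, and $P\sim B_u$ holds for the two values
$u\neq n$.

\smallskip
\emph{Case $j=i-1=i+2$.} Now~\eqref{next} applies to both halves.
Put $d=h-m^2+n^2$ and complete the squares modulo~$3$:
\begin{alignat*}{2}
P\sim A_u &\iff -u^2-h=(u-m)^2+n^2 &&\iff (u+m)^2=d,\\
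P\sim B_u &\iff h-u^2=m^2+(u-n)^2 &&\iff (u+n)^2=-d.
\end{alignat*}
If $d=0$, each equation has one solution. Otherwise
$\{d,-d\}=\{1,-1\}$, so one equation has two solutions and the other
has none.

\smallskip
In every case $P$ is collinear with exactly two points of $\ell_i$.
Hence $\G'$ is a $pg(5,5,2)$.

It remains to distinguish $\G'$ from $\G$. In $\G$, any two points
$P,R$ of a line $\ell$ have four mutually collinear common neighbours
outside~$\ell$. Indeed, the map $X\mapsto P+R-X$ only changes the
signs of differences, so it preserves collinearity, and it exchanges
$P$ and~$R$. Take the images of the other four points of~$\ell$. None
of them is on~$\ell$, since this would give a non-trivial linear
relation among at most four of $e_1,\ldots,e_5$.

In $\G'$, let $X=(x,h,j)$ be a common neighbour of the points
$(\pm a_0,-1,0)$ of~$\ell_0$. If $j=0$, then both $x-a_0$ and $x+a_0$
lie in $\{(\pm1,0),(0,\pm1)\}$, so $x=0$. If $j\neq0$,
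then~\eqref{next} gives $Q(x-a_0)=Q(x+a_0)$, so $x=ub_0$ for
some~$u$. For $j=1$ it also gives $h=u^2$, that is, $X\in\ell_0$.
Thus every common neighbour outside $\ell_0$ has the form $(0,h,0)$
or $(ub_0,h,2)$. Since $b_0\notin\{\pm a_2,\pm b_1\}$,
rule~\eqref{same} shows that two points of the same form are never
collinear. So not even three of these points are mutually collinear,
and $\G'$ is not isomorphic to~$\G$. This proves the theorem.

\section{Properties of the partial geometry}\label{sec3}

The geometry $\G'$ is the one defined in~\cite{VK21}. To see this,
choose the basis
\begin{align*}
e_1&=(1,0,-1,0), & e_2&=(-1,0,-1,0),\\
e_3&=(0,1,1,1), & e_4&=(0,-1,1,1).
\end{align*}
Then $e_5=(0,0,0,1)$, $N_0=\langle e_1,e_2,e_3-e_4\rangle$ and
$N_1=e_3+N_0$. The base lines are $\ell_0=S$, $\ell_2=2e_5+S$ and
$\ell_1=e_5+S'$, where $S'$ consists of $0$, $e_5$ and
\begin{align*}
(-1,1,-1,1)&=-e_1+e_3, & (-1,-1,1,0)&=-e_1+e_3-e_4,\\
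(1,-1,-1,1)&=-e_2+e_4, & (1,1,1,0)&=-e_2-e_3+e_4.
\end{align*}
The lines of $\G'$ are therefore the translates of $S'$ by $N_1$ and
of $S$ by $N_0\cup N_2$, exactly as in~\cite{VK21}.

Our verification of the axioms used only (a) and~(b). These also hold
if $a_i=(1,0)$ and $b_i=(0,1)$ for all~$i$, and then the lines are
all the translates of~$S$. So the same argument proves that $\G$ is a
$pg(5,5,2)$. The replacement of lines is possible because $\F_3^2$
has two pairs of perpendicular directions, the axes and the
diagonals.

A computation in~\cite{CST21,VK21} shows that the point graph of
$\G'$ has $108$ cliques of size~$6$. This can now be seen by hand.
Let $P=(x,h,i)$ and $R=(y,k,i)$ be collinear. Their common neighbours
in $N_{i\pm1}$ are the points $(z,l,i\pm1)$ with
\[
l=h\pm Q(z-x)=k\pm Q(z-y).
\]
For each sign these form a triple, in which $z$ runs over an affine
line perpendicular to $y-x$. One of the two triples lies on the line
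$PR$. As $\alpha=2$, a clique with three points on a line is
contained in that line. It follows that a $6$-clique, which must
contain such a pair $P,R$, cannot meet all three layers.
By~\eqref{same} it has at most three points in each layer. Hence it
consists of a triple in some $N_i$, with direction $a_i$ or
$b_{i-1}$, and a triple in $N_{i+1}$, with a perpendicular direction
$b_i$ or $a_{i+1}$.

Each such perpendicular pair gives at most $27$ cliques, since a
clique is determined by the affine line underlying its first triple
($3$ choices) and the values of $h$ at two fixed points of that line
($9$ choices). The bound is attained by the translates of the
set~\eqref{base} formed with these two directions. The perpendicular
pairs are $(a_i,b_i)$ for each~$i$, and $(b_0,a_2)$ for $i=1$, so
there are $4\cdot27=108$ cliques. The $27$ that are not lines cover
exactly $N_1\cup N_2$. Thus every automorphism of $\G'$
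preserves~$N_0$, and $\G'$ is not point-transitive. For the full
automorphism group and the other properties of $\G'$, which are not
reproved here, see~\cite{CST21,VK21}.

\begin{thebibliography}{9}

\bibitem{RCB39}
R.~C.~Bose, \emph{On the construction of balanced incomplete block
designs}, Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem{BVM22}
A.~E.~Brouwer and H.~Van Maldeghem, \emph{Strongly regular graphs},
Encyclopedia of Mathematics and its Applications 182, Cambridge
University Press, 2022.

\bibitem{CvL82}
P.~J.~Cameron and J.~H.~van Lint, \emph{On the partial geometry
$pg(6,6,2)$}, J. Combin. Theory Ser. A \textbf{32} (1982), 252--255.

\bibitem{AMC81}
A.~M.~Cohen, \emph{A new partial geometry with parameters
$(s,t,\alpha)=(7,8,4)$}, J. Geom. \textbf{16} (1981), 181--186.

\bibitem{CST21}
D.~Crnkovi\'{c}, A.~\v{S}vob and V.~D.~Tonchev, \emph{Strongly
regular graphs with parameters $(81,30,9,12)$ and a new partial
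geometry}, J. Algebraic Combin. \textbf{53} (2021), 253--261;
arXiv:2009.09544.

\bibitem{MG26}
M.~P.~Golubyatnikov, \emph{Strongly regular graphs on $1296$ vertices
and two infinite families}, preprint, 2026; arXiv:2611.39547.

\bibitem{FI22}
F.~Ihringer, \emph{Switching for small strongly regular graphs},
Australas. J. Combin. \textbf{84} (2022), 28--48; arXiv:2012.08390.

\bibitem{VK21}
V.~Kr\v{c}adinac, \emph{A new partial geometry $pg(5,5,2)$},
J. Combin. Theory Ser. A \textbf{183} (2021), 105493;
arXiv:2009.07946.

\bibitem{vLS81}
J.~H.~van Lint and A.~Schrijver, \emph{Construction of strongly
regular graphs, two-weight codes and partial geometries by finite
fields}, Combinatorica \textbf{1} (1981), 63--73.

\end{thebibliography}

\end{document}
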